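# A short proof of Coulomb's law for collinear defects in a dimer system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that the correlation of clusters of holes and separations on a diagonal of the square lattice is asymptotically given by Coulomb's law, the multiplicative constant being the product of the correlations of the individual clusters. We give a short proof. One summation by parts shows that the correlation of any finite set of such defects is exactly a product over pairs of defects. Each pair contributes its Coulomb factor and a correction that tends to 1 with the distance. The theorem follows at once, for clusters of arbitrary charge and with an error term.

## Introduction

Fisher and Stephenson [8] began the study of the interaction of monomers in a sea of dimers on the square lattice. Hartwig [9] found the asymptotics of their two-monomer correlation in the diagonal direction. On the hexagonal lattice, Ciucu [2], [3] showed that large families of gaps, almost all of even charge, interact like electric charges in the plane. Dubédat [6] treated single monomers in general position on the square lattice by analytic methods.

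In [4], Ciucu established the electrostatic law for clusters of arbitrary charge on a diagonal of the square lattice, and identified the constant. His proof starts from a product formula for the number of matchings. It then moves and exchanges defects until they reach special positions, where the correlation can be evaluated. This takes several families of Gamma function formulas, two reductions, and an induction on the position of the leftmost odd cluster, with a number of cases to check.

We prove the same theorem (Theorem 2.1) by computing the correlation of every configuration directly (Theorem 2.2). No defects are moved or exchanged, and even and odd clusters are treated alike. We also start from the product formula, whose short proof is included. No result of [4] is assumed. Apart from textbook analysis, we quote only the classical count (1.1), which [4] quotes as well, and the values of $\zeta(-1)$ and $\zeta'(-1)$.

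The closest earlier results are the exact formulas for clusters of special support in [4, Section 6] and for unions of dipoles in [5, Theorem 2.1]. The reading of the product formula as the energy of two species of particles is from [4, Section 9]. Passing to the sum and the difference of the two densities is a familiar device for two-component systems, known as the separation of charge and spin. The step we add is the summation by parts in Section 4, which localizes the difference at the defects.

## 1. The number of matchings of an Aztec diamond with defects

Draw the square lattice with edges of length 1 and slopes $\pm1$, and fix a horizontal lattice diagonal $\ell$. Label the vertices on $\ell$, called *sites*, by $\mathbb Z$. Consecutive sites are at distance $\sqrt2$. There are two kinds of *defects*. A *hole* is made by deleting a site. A *separation* is made by splitting a site into two vertices, one keeping the two upper edges and the other the two lower edges.

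The *Aztec rectangle* $AR_{m,n}$ is the graph on the integer points $(a,b)\in[0,2n]\times[0,2m]$ with $a+b$ odd, two points being adjacent when they differ by $(\pm1,\pm1)$. Place the *Aztec diamond* $AD_{2n}=AR_{2n,2n}$ on the lattice so that its middle row is the set of sites
$$I=\{-n,\dots,n-1\}.$$
For disjoint $H,S\subseteq I$, let $AD_{2n}(H,S)$ be this graph with holes at $H$ and separations at $S$. Write $\operatorname{M}(G)$ for the number of perfect matchings of $G$. For a finite set $T\subset\mathbb Z$, let $\Delta(T)$ be the product of $t'-t$ over all pairs $t<t'$ in $T$.

The upper and lower halves of $AD_{2n}$, each taken together with the row $I$, are copies of $AR_{n,2n}$. Delete from such a half all the vertices of $I$ outside a set $T$. The two color classes of the resulting graph have the same size only if $|T|=n$. In that case its number of perfect matchings is
$$a_n\,\Delta(T),\qquad\text{where}\quad a_n=\frac{2^{n(n+1)/2}}{0!\,1!\cdots(n-1)!}. \tag{1.1}$$
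This is the formula of Mills, Robbins and Rumsey [11, Theorem 2]. For its statement in terms of matchings see [7], [1, (4.4)] or [10, Lemma 1].

**Proposition 1.1.** *Let $|H|=|S|=k$, and let $F=I\setminus(H\cup S)=\{f_1<\dots<f_{2r}\}$, where $r=n-k$. Set*
$$F_o=\{f_1,f_3,\dots\},\qquad F_e=\{f_2,f_4,\dots\},\qquad \mathcal O=S\cup F_o,\qquad \mathcal E=S\cup F_e.$$
*Then*
$$\operatorname{M}(AD_{2n}(H,S))=2^{n-k}a_n^2\,\Delta(\mathcal O)\,\Delta(\mathcal E). \tag{1.2}$$

*Proof.* Sort the matchings by the set $T\subseteq F$ of sites matched upward. By (1.1),
$$\operatorname{M}(AD_{2n}(H,S))=a_n^2\sum_{T\subseteq F,\ |T|=r}\Delta(S\cup T)\,\Delta(S\cup(F\setminus T)).$$
Each summand is $\Delta(T)\Delta(F\setminus T)$ times $\Delta(S)^2\prod_{s\in S,\,f\in F}|s-f|$, and the latter factor does not depend on $T$. So it suffices to prove that
$$\sum_{T\subseteq F,\ |T|=r}\Delta(T)\,\Delta(F\setminus T)=2^r\Delta(F_o)\,\Delta(F_e). \tag{1.3}$$

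Let $v_i=(1,f_i,\dots,f_i^{r-1})$, and let $X$ be the $2r\times2r$ matrix with rows $(v_i,(-1)^iv_i)$. Take the Laplace expansion of $\det X$ along the first $r$ columns. The term for a set $J$ of rows is $\Delta(T)\Delta(F\setminus T)$, where $T=\{f_i:i\in J\}$, times the sign
$$(-1)^{r(r+1)/2+\sum_{i\in J}i}\,(-1)^{\sum_{i\notin J}i}.$$
This sign does not depend on $J$, so $|\det X|$ is the left side of (1.3).

Now replace the two blocks of columns of $X$ by half their sum and half their difference. This divides $|\det X|$ by $2^r$. The rows become $(v_i,0)$ for even $i$ and $(0,v_i)$ for odd $i$. Hence $|\det X|$ is also the right side of (1.3). $\square$

**Remark 1.** Proposition 1.1 is the case $|H|=|S|$ of [4, Theorem 1.1], which is deduced there from the factorization theorem of [1]. Cutting along $\ell$ was proposed in [1, Remark 4.3]. According to [10, Section 1], the identity that this requires was proved by Tesler using a Laplace expansion, and by Fulmek using lattice paths.

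## 2. The correlation. Statement of the results and outline of proof

A *cluster* $C$ is a nonempty finite set of defects at distinct sites. A hole has charge $+1$ and a separation has charge $-1$. The total charge of $C$ is denoted by $\operatorname{q}(C)$. Put
$$c_{+1}=\frac{e^{1/4}}{2^{7/24}A^3},\qquad c_{-1}=\frac{2^{5/24}e^{1/4}}{A^3}, \tag{2.1}$$
where $A$ is the Glaisher–Kinkelin constant. It satisfies $\log A=\frac1{12}-\zeta'(-1)$; see [12, §5.17].

The correlation $\bar\omega$ of [4] is defined by induction on $|\operatorname{q}(C)|$.

(i) If $\operatorname{q}(C)=0$, and $C$ has its holes at $H$ and its separations at $S$, then
$$\bar\omega(C)=\lim_{n\to\infty}\frac{\operatorname{M}(AD_{2n}(H,S))}{\operatorname{M}(AD_{2n})}. \tag{2.2}$$

(ii) If $\operatorname{q}(C)\ne0$, let $\epsilon=-\operatorname{sgn}\operatorname{q}(C)$, and let $C^y$ be $C$ together with a defect of charge $\epsilon$ at the site $y$. Then
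$$\bar\omega(C)=\frac1{c_\epsilon}\lim_{y\to+\infty}(\sqrt2\,y)^{|\operatorname{q}(C)|/2}\,\bar\omega(C^y). \tag{2.3}$$

For clusters on disjoint sets of sites, $\bar\omega(C_1,\dots,C_m)$ means $\bar\omega(C_1\cup\dots\cup C_m)$. Let $\operatorname{d}(C_a,C_b)$ be the Euclidean distance between the leftmost defects of $C_a$ and $C_b$.

**Theorem 2.1.** *Let $C_1,\dots,C_m$ be arbitrary clusters of fixed shapes, translated along $\ell$ in any way such that $D=\min_{a<b}\operatorname{d}(C_a,C_b)\to\infty$. Then*
$$\bar\omega(C_1,\dots,C_m)=\bigl(1+O(D^{-1})\bigr)\prod_{a=1}^m\bar\omega(C_a)\prod_{1\le a<b\le m}\operatorname{d}(C_a,C_b)^{\frac12\operatorname{q}(C_a)\operatorname{q}(C_b)}. \tag{2.4}$$
*The numbers $\bar\omega(C_a)$ and the implied constant depend only on the shapes.*

This contains the main theorem of [4] in both of its forms, Theorems 2.1 and 3.1 there. In the second form the leftmost defect of $C_a$ is at the site $R\xi_a+o(R)$, where $\xi_1<\dots<\xi_m$ and $R\to\infty$. Then $D\to\infty$ and $\operatorname{d}(C_a,C_b)\sim\sqrt2\,R(\xi_b-\xi_a)$.

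We deduce Theorem 2.1 from an exact formula. For integers $u\ge1$ define
$$g(u)=\frac12\int_0^\infty e^{-ut}\tanh^2(t/2)\,\frac{dt}{t}.$$
Since $\tanh^2(t/2)\le t^2/4$, we have
$$0<g(u)\le\frac1{8u^2}. \tag{2.5}$$

**Theorem 2.2.** *Let $C$ consist of defects of charges $q_1,\dots,q_N$ at the sites $x_1<\dots<x_N$. Let $\nu_{ij}$ be the number of sites between $x_i$ and $x_j$ that carry no defect. Then the limits defining $\bar\omega(C)$ exist, and*
$$\bar\omega(C)=\prod_{i=1}^Nc_{q_i}\prod_{1\le i<j\le N}\bigl(\sqrt2\,(x_j-x_i)\bigr)^{\frac12q_iq_j}\exp\bigl((-1)^{\nu_{ij}}g(x_j-x_i)\bigr). \tag{2.6}$$

*Outline of proof.* The logarithm of $\Delta(\mathcal O)\Delta(\mathcal E)$ is a quadratic form in the indicator functions of $\mathcal O$ and $\mathcal E$. We rewrite it in terms of their sum and their difference. The sum is constant on $I$ except at the defects, and it gives the Coulomb factors. The difference alternates in sign, so adding it to its own unit shift leaves only a dipole at each defect and two terms at the ends of $I$. The dipoles give the factors containing $g$.

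## 3. A potential for alternating sequences

The summation by parts requires a function $\phi$ whose second sum is the logarithm. Define two even functions on $\mathbb Z$ by
$$\phi(u)=\frac14\int_0^\infty\left(e^{-t}-\frac{e^{-|u|t}}{\cosh^2(t/2)}\right)\frac{dt}{t},\qquad \lambda(u)=\phi(u-1)+2\phi(u)+\phi(u+1).$$
The integral converges, since the expression in parentheses is $O(t)$ at $0$ and decays exponentially at infinity. It is of the same type as Malmstén's integral for $\log\Gamma$.

**Lemma 3.1.** *We have*

(a) $\lambda(u)=\log u$ *for* $u\ge1$;

(b) $\phi(u)=\frac14\log u+\frac12g(u)$ *for* $u\ge1$;

(c) $e^{2\phi(0)}=2^{3/4}c_{+1}c_{-1}$.

*Proof.* Recall Frullani's integral $\log u=\int_0^\infty(e^{-t}-e^{-ut})\,dt/t$. Part (a) follows from it because $e^t+2+e^{-t}=4\cosh^2(t/2)$. Part (b) follows because $1-\cosh^{-2}(t/2)=\tanh^2(t/2)$.

Part (c) is a standard Mellin transform calculation. The function
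$$Z(s)=\frac14\int_0^\infty\left(e^{-t}-\cosh^{-2}(t/2)\right)t^{s-1}\,dt$$
is holomorphic for $\operatorname{Re}s>-1$, and $Z(0)=\phi(0)$. For $\operatorname{Re}s>2$ we may integrate the series $\frac14\cosh^{-2}(t/2)=\sum_{j\ge1}(-1)^{j-1}je^{-jt}$ term by term. This gives
$$Z(s)=\Gamma(s)\left[\tfrac14-(1-2^{2-s})\,\zeta(s-1)\right],$$
and the identity extends by analytic continuation. The bracket vanishes at $s=0$, since $\zeta(-1)=-\frac1{12}$. As $s\Gamma(s)\to1$, the value $Z(0)$ is the derivative of the bracket at $0$:
$$\phi(0)=\tfrac13\log2+3\zeta'(-1)=\tfrac13\log 2+\tfrac14-3\log A.$$
Thus $e^{2\phi(0)}=2^{2/3}e^{1/2}A^{-6}$, while $c_{+1}c_{-1}=2^{-1/12}e^{1/2}A^{-6}$. $\square$

## 4. The proof of Theorem 2.2

Let $\kappa$ be either $\lambda$ or $\phi$. For finitely supported functions $f,h$ on $\mathbb Z$, write
$$\kappa[f,h]=\sum_{x,y}f(x)h(y)\,\kappa(x-y),\qquad\kappa[f]=\kappa[f,f].$$
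This is a symmetric bilinear form. Let $\mathbf 1_T$ be the indicator function of $T$, and let $\delta_x=\mathbf 1_{\{x\}}$.

In Steps 1–3 we assume that $\operatorname{q}(C)=0$, so that $C$ has $k$ holes and $k$ separations. We take $n$ large and use the notation of Proposition 1.1. By Lemma 3.1(a), every $n$-element set $T$ satisfies $\lambda[\mathbf 1_T]=2\log\Delta(T)+n\lambda(0)$. Put
$$\rho=\mathbf 1_{\mathcal O}+\mathbf 1_{\mathcal E},\qquad\sigma=\mathbf 1_{\mathcal O}-\mathbf 1_{\mathcal E}.$$
Since $|\mathcal O|=|\mathcal E|=n$, the parallelogram law gives
$$\lambda[\rho]+\lambda[\sigma]=4\log\bigl(\Delta(\mathcal O)\Delta(\mathcal E)\bigr)+4n\lambda(0).$$
Let $\rho_0$ and $\sigma_0$ be the corresponding functions when there are no defects. By (1.2),
$$\log\frac{\operatorname{M}(AD_{2n}(H,S))}{\operatorname{M}(AD_{2n})}=-k\log2+\frac{\lambda[\rho]-\lambda[\rho_0]}4+\frac{\lambda[\sigma]-\lambda[\sigma_0]}4. \tag{4.1}$$

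**Step 1.** *The sum $\rho$.* On $I$, the function $\rho$ equals $0$ at a hole, $2$ at a separation, and $1$ elsewhere. So $\rho_0=\mathbf 1_I$ and $\rho=\rho_0-\sum_iq_i\delta_{x_i}$. Hence
$$\lambda[\rho]-\lambda[\rho_0]=\sum_{i,j}q_iq_j\,\lambda(x_i-x_j)-2\sum_iq_iV(x_i),\qquad V(x)=\sum_{y\in I}\lambda(x-y).$$
For fixed $x$ we have $V(x+1)-V(x)=\log\frac{n+x+1}{n-x-1}\to0$ as $n\to\infty$. Since $\sum_iq_i=0$, it follows that $\sum_iq_iV(x_i)\to0$. Therefore
$$\lambda[\rho]-\lambda[\rho_0]\longrightarrow\sum_{i,j}q_iq_j\,\lambda(x_i-x_j). \tag{4.2}$$

**Step 2.** *The difference $\sigma$.* Let $\tau(x)=\sigma(x)+\sigma(x-1)$. Expanding $\phi[\tau]$ and shifting the summation indices, we obtain
$$\phi[\tau]=\sum_{x,y}\sigma(x)\sigma(y)\bigl(\phi(x-y-1)+2\phi(x-y)+\phi(x-y+1)\bigr)=\lambda[\sigma]. \tag{4.3}$$

To compute $\tau$, let $\eta(x)=(-1)^{\#\{f\in F:\,f<x\}}$. The function $\sigma$ takes the values $+1,-1,+1,\dots$ along $F$ and vanishes off $F$. So for every $x\in\mathbb Z$,
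$$\sigma(x)=\eta(x)\mathbf 1_F(x)=-\eta(x+1)\mathbf 1_F(x),\qquad\text{whence}\qquad\tau(x)=\eta(x)\bigl(\mathbf 1_F(x)-\mathbf 1_F(x-1)\bigr).$$
Now $\mathbf 1_F=\mathbf 1_I-\sum_i\delta_{x_i}$. Also $\eta(-n)=\eta(n)=1$ because $|F|$ is even, and $\eta(x_i+1)=\eta(x_i)$. Writing $\eta_i=\eta(x_i)$, we find
$$\tau=b+p,\qquad b=\delta_{-n}-\delta_n,\qquad p=\sum_i\eta_i(\delta_{x_i+1}-\delta_{x_i}).$$
Without defects we get just $b$. Thus (4.3) yields
$$\lambda[\sigma]-\lambda[\sigma_0]=\phi[p]+2\phi[b,p].$$

The cross term is
$$\phi[b,p]=\sum_i\eta_i\bigl(\phi(n+x_i+1)-\phi(n+x_i)+\phi(n-x_i)-\phi(n-x_i-1)\bigr).$$
It tends to $0$, since $\phi(u+1)-\phi(u)\to0$ as $u\to\infty$ by Lemma 3.1(b) and (2.5). For the other term, note that
$$\phi[\delta_{x+1}-\delta_x,\ \delta_{y+1}-\delta_y]=2\phi(x-y)-\phi(x-y-1)-\phi(x-y+1)=(4\phi-\lambda)(x-y).$$
For $i<j$ we have $\eta_i\eta_j=(-1)^{\nu_{ij}}$, which does not depend on $n$. Therefore
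$$\lambda[\sigma]-\lambda[\sigma_0]\longrightarrow\sum_{i,j}\eta_i\eta_j\,(4\phi-\lambda)(x_i-x_j). \tag{4.4}$$

**Step 3.** *Clusters of charge zero.* Substitute (4.2) and (4.4) into (4.1). Each of the $2k$ diagonal terms contributes $\frac14\bigl(\lambda(0)+4\phi(0)-\lambda(0)\bigr)=\phi(0)$. Off the diagonal we use $\lambda(u)=\log u$ and $(4\phi-\lambda)(u)=2g(u)$ for $u\geq 1$. So the limit (2.2) exists, and
$$\bar\omega(C)=2^{-k}e^{2k\phi(0)}\prod_{i<j}(x_j-x_i)^{\frac12q_iq_j}\exp\bigl((-1)^{\nu_{ij}}g(x_j-x_i)\bigr).$$
We have $\sum_{i<j}q_iq_j=\frac12\bigl(\operatorname{q}(C)^2-2k\bigr)=-k$. By Lemma 3.1(c), the prefactor is therefore
$$2^{-k}e^{2k\phi(0)}=(c_{+1}c_{-1})^k\,2^{-k/4}=\prod_ic_{q_i}\prod_{i<j}(\sqrt2)^{\frac12q_iq_j}.$$
This proves (2.6) when $\operatorname{q}(C)=0$.

**Step 4.** *Clusters of nonzero charge.* Denote the right side of (2.6) by $W(C)$, and let $\epsilon$ and $C^y$ be as in (2.3). A new defect at $y>x_N$ changes none of the existing $\nu_{ij}$. So by (2.5), as $y\to+\infty$,
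$$\frac{W(C^y)}{W(C)}=c_\epsilon\prod_i\bigl(\sqrt2\,(y-x_i)\bigr)^{\frac12\epsilon q_i}e^{\pm g(y-x_i)}\sim c_\epsilon\,(\sqrt2\,y)^{-|\operatorname{q}(C)|/2}.$$
Thus $W$ satisfies the recursion (2.3). Since $|\operatorname{q}(C^y)|=|\operatorname{q}(C)|-1$, induction on $|\operatorname{q}(C)|$ shows that the limit in (2.3) exists and that $\bar\omega(C)=W(C)$. $\square$

**Remark 2.** For $N=1$, formula (2.6) gives $c_{+1}$ for a hole and $c_{-1}$ for a separation. These are the values assigned to single defects in [4], so the definition is consistent.

## 5. The proof of Theorem 2.1

By (2.6), each $\bar\omega(C_a)$ is positive and invariant under translation. For large $D$ the clusters span disjoint intervals of $\ell$. For two defects of the same cluster, the number $\nu_{ij}$ is then the same in that cluster as in the union. Hence in the quotient
$$\frac{\bar\omega(C_1,\dots,C_m)}{\bar\omega(C_1)\cdots\bar\omega(C_m)}$$
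all the factors of (2.6) cancel, except those of pairs of defects from different clusters.

Take a defect of charge $q$ in $C_a$ and one of charge $q'$ in $C_b$, where $a<b$. Their Euclidean distance is $\operatorname{d}(C_a,C_b)+O(1)$. By (2.5), their factor is
$$\operatorname{d}(C_a,C_b)^{\frac12qq'}\bigl(1+O(D^{-1})\bigr).$$
The number of such pairs is fixed, and the sum of $qq'$ over the pairs from $C_a\times C_b$ is $\operatorname{q}(C_a)\operatorname{q}(C_b)$. Multiplying the factors gives (2.4). $\square$

## 6. Concluding remarks

Formula (2.6) accounts for the exactness phenomenon of [4, Lemma 4.1]. The factors containing $g$ depend only on which sites carry defects. Exchanging a hole with a separation therefore changes only the Coulomb factors.

The error in (2.4) comes mostly from the choice of reference points. Suppose that all the clusters have nonzero charge, and measure distances between their centers of charge $\sum q_ix_i/\sum q_i$. Then the first order terms in the expansion of the logarithms of the Coulomb factors cancel. By (2.5), the argument of Section 5 gives (2.4) with error $O(D^{-2})$.

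The method depends on all the defects lying on the symmetry axis, where Proposition 1.1 is available. It does not address defects in general position.

## References

Theorem and section numbers in [4] and [5] refer to the arXiv versions.

[1] M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, *J. Combin. Theory Ser. A* **77** (1997), 67–97.

[2] M. Ciucu, A random tiling model for two dimensional electrostatics, *Mem. Amer. Math. Soc.* **178** (2005), no. 839.

[3] M. Ciucu, The scaling limit of the correlation of holes on the triangular lattice with periodic boundary conditions, *Mem. Amer. Math. Soc.* **199** (2009), 1–100.

[4] M. Ciucu, The interaction of collinear gaps of arbitrary charge in a two dimensional dimer system, *Comm. Math. Phys.* **330** (2014); arXiv:1202.1188.

[5] M. Ciucu, Macroscopically separated gaps in dimer coverings of Aztec rectangles, *Comm. Math. Phys.* **344** (2016); arXiv:1405.2799.

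[6] J. Dubédat, Dimers and families of Cauchy–Riemann operators I, *J. Amer. Math. Soc.* **28** (2015), 1063–1167.

[7] N. Elkies, G. Kuperberg, M. Larsen and J. Propp, Alternating-sign matrices and domino tilings (Part I), *J. Algebraic Combin.* **1** (1992), 111–132.

[8] M. E. Fisher and J. Stephenson, Statistical mechanics of dimers on a plane lattice. II. Dimer correlations and monomers, *Phys. Rev.* **132** (1963), 1411–1431.

[9] R. E. Hartwig, Monomer pair correlations, *J. Math. Phys.* **7** (1966), 286–299.

[10] C. Krattenthaler, Schur function identities and the number of perfect matchings of holey Aztec rectangles, *Contemp. Math.* **254** (2000), 335–350.

[11] W. H. Mills, D. P. Robbins and H. Rumsey, Alternating sign matrices and descending plane partitions, *J. Combin. Theory Ser. A* **34** (1983), 340–359.

[12] F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
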